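# Tight Bounds for Approximate Curve Simplification under the Fréchet Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curve simplification asks for a curve $Q$ with few edges that lies within Fréchet distance $\delta$ of a given $n$-vertex curve $P$ in $\mathbb R^d$. The vertices of $Q$ may lie anywhere. Published near-linear algorithms lose a constant factor in the error or in the number of edges, even in the plane. Published algorithms with error $(1+\varepsilon)\delta$ take time exponential in $d$.

In this paper, we compute simplifications with error $(1+\varepsilon)\delta$ and no extra edges. Our main tool is a local version of the 1-TADD of van der Hoog, Rotenberg and Wong. It yields $O(n\varepsilon^{-1}\log\varepsilon^{-1})$ positions on $P$ to which the vertices of $Q$ can be matched, regardless of the dimension and the edge lengths. For constant $d$ we obtain an $O(\varepsilon^{-3d-2}n\log n)$-time algorithm. For arbitrary $d$ we obtain an approximation scheme with running time $d\,(n/\varepsilon)^{O(\varepsilon^{-4})}$.

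Finally, we show that both running times have the right form. Under the Exponential Time Hypothesis, the exponent of the first must grow linearly in $d$, and that of the second must grow polynomially in $1/\varepsilon$.

## 1 Introduction

Simplifying a polygonal curve is a basic step in cartography and in the storage and clustering of trajectories. The input is a curve $P$ with $n$ vertices in Euclidean $\mathbb R^d$. We write $\kappa(\delta)$ for the smallest number of edges of a curve $Q$ with Fréchet distance $d_F(P,Q)\le\delta$.

If the vertices of $Q$ must form a subsequence of those of $P$, an optimal solution can be found in $O(n^3)$ time [5, 19]. We study the unrestricted problem. Guibas, Hershberger, Mitchell and Snoeyink [16] solve it in the plane in $O(n^2\log^2n)$ time. For $d\ge3$, the exact algorithm of Cheng and Huang [11] takes $(\kappa n)^{O(d\kappa)}$ time, where $\kappa=\kappa(\delta)$.

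**Size versus error.** Faster algorithms relax the problem in one of two ways.

- *Larger error.* Godau [15] approximates the smallest error of a $k$-edge curve within a factor 7. Agarwal, Har-Peled, Mustafa and Wang [2] improve the factor to 4, which can be attained in $O(n^3\log n)$ time [6]. They also give an $O(n\log n)$-time greedy algorithm with at most $\kappa(\delta)$ edges and error $O(\delta)$.
- *More edges.* With error $(1+\varepsilon)\delta$, van de Kerkhof et al. [19] obtain about $2\kappa(\delta)$ edges in near-quadratic time. At SoCG 2025, Cheng, Huang and Jiang [12] reduced the time to $\varepsilon^{-O(d^3)}n$. At SODA 2023, Cheng and Huang [10] obtained a factor $1+\alpha$ in size, in $\tilde O(n^{O(1/\alpha)}(d/(\alpha\varepsilon))^{O(d/\alpha)})$ time.

This leaves two questions. Can we have $\kappa(\delta)$ edges and error $(1+\varepsilon)\delta$ in near-linear time? Can we have them in polynomial time when $d$ is part of the input?

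**Finding the relevant scales.** An optimal curve may turn anywhere along an edge $e$ of $P$, so a uniform discretisation needs about $|e|/(\varepsilon\delta)$ positions on $e$. This number is unbounded in terms of $n$.

Van der Hoog, Rotenberg and Wong [18] meet a related difficulty when they search for the value of a Fréchet distance. They map the vertices of a curve to $\mathbb R^1$ by arc length and compute a well-separated pair decomposition there. The result, the *1-TADD*, is a set of $O(n)$ numbers that 2-approximates all subcurve lengths. It does not depend on the ambient space, and their instance does not change between these scales. We use this idea to find where an optimal simplification needs to turn.

**Contributions.** We make four contributions; see Table 1. None of them assumes that $P$ is realistic.

*(1) A local 1-TADD.* We distribute the scales of a 1-TADD over the edges of $P$, keeping their total number linear. We then prove that the vertices of an optimal curve can slide along $P$ until each sits near one of these scales, or near one of $O(1)$ further scales per edge.

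*(2) Near-linear time in constant dimension.* We search the resulting shortcut graph without constructing it.

*(3) An approximation scheme in any dimension.* We show that the vertices of a near-optimal curve can each be chosen in the span of $O(\varepsilon^{-4})$ input vertices.

*(4) Lower bounds.* A single reduction shows that the exponents in (2) and (3) must grow with $d$ and with $1/\varepsilon$, respectively.

| Dimension | Size factor | Error factor | Time | Ref. |
|---|---|---|---|---|
| $2$ | $1$ | $1$ | $O(n^2\log^2n)$ | [16] |
| any | $1$ | $1$ | $(\kappa n)^{O(d\kappa)}$ | [11] |
| any | $1$ | $O(1)$ | $O(dn\log n)$ | [2] |
| constant | $2$ | $1+\varepsilon$ | $\varepsilon^{-O(d^3)}n$ | [12] |
| any | $1+\alpha$ | $1+\varepsilon$ | $\tilde O(n^{O(1/\alpha)}(d/(\alpha\varepsilon))^{O(d/\alpha)})$ | [10] |
| constant | $1$ | $1+\varepsilon$ | $O(\varepsilon^{-3d-2}n\log n)$ | Thm. 2 |
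| any | $1$ | $1+\varepsilon$ | $d\,(n/\varepsilon)^{O(\varepsilon^{-4})}$ | Thm. 3 |

**Table 1.** Algorithms for unrestricted simplification under the Fréchet distance.

## 2 Preliminaries

Let $P=(p_1,\dots,p_n)$ have distinct consecutive vertices, with $n\ge2$. We parametrise $P$ by arc length over $[0,L]$ and call the parameters *positions*. An edge $e$ has length $|e|$ and unit direction $u_e$. The *chord* of a curve is the segment from its start to its end. Simplifications have at least one edge and may repeat vertices.

Our algorithms are deterministic and run on the real RAM. As is usual for quadtrees, we allow floors and binary logarithms, which we use only to work with grids.

**The Fréchet distance.** The distance $d_F(A,B)$ is the smallest $\rho$ for which $A$ and $B$ can be traversed continuously and monotonically while staying within distance $\rho$. For a segment and an $m$-vertex curve, we can decide $d_F\le\rho$ and find a matching in $O(dm)$ time [3]. We use four standard facts.

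- **(F1)** The Fréchet distance of two directed segments is the larger of the distances between corresponding endpoints.
- **(F2)** If $d_F(A,B)\le\rho$ and $A$ is cut into consecutive subcurves, then $B$ can be cut into corresponding subcurves at distance at most $\rho$. Conversely, such matchings can be concatenated.
- **(F3)** If a curve is within distance $\rho$ of a segment, each of its subcurves is within distance $2\rho$ of its own chord. This follows from (F1), (F2) and the triangle inequality.
- **(F4)** For unit vectors $u,u'$ and $\rho,\rho'\ge0$ we have $\rho\|u-u'\|\le2\|\rho u-\rho'u'\|$. This follows from $|\rho-\rho'|\le\|\rho u-\rho'u'\|$.

**Pins, links and chains.** A *pin* is a position $x$ together with an *offset* $o\in\mathbb R^d$. It represents the point $P(x)+o$. Two pins with positions $x\le y$ and points $v,w$ form a *link* with *range* $[x,y]$ and *error* $d_F(P[x,y],\overline{vw})$.

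A *chain* is a sequence of pins whose positions run monotonically from $0$ to $L$. Its error is the largest error of its links. By (F2), $\kappa(\delta)$ is the smallest number of links in a chain of error at most $\delta$. By (F1), changing the offsets by at most $\gamma$ increases the error by at most $\gamma$.

**Defining the problems.** Let $0<\varepsilon\le\frac12$, and let $\delta_k$ be the smallest distance from $P$ to a curve with $k$ edges.

- **A-size$(\delta,\varepsilon)$:** given $\delta>0$, output a curve with at most $\kappa(\delta)$ edges within distance $(1+\varepsilon)\delta$ of $P$.
- **A-error$(k,\varepsilon)$:** output a curve with at most $k$ edges within distance $(1+\varepsilon)\delta_k$ of $P$.

In Sections 3–7 we scale the input so that $\delta=1$, and we put $\eta=\varepsilon/150$.

### 2.1 Results

*(1) A local 1-TADD.* Sections 3–5 prove our structural result.

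**Theorem 1.** *In $O(dn\log n+|X|\log|X|)$ time we can compute a sorted set $X$ of $O(n\varepsilon^{-1}\log\varepsilon^{-1})$ positions, including all vertex positions, with the following property. Some chain with positions in $X$ and offsets of norm at most $\delta$ has at most $\kappa(\delta)$ links and error at most $(1+\varepsilon/2)\delta$.*

*(2) Constant dimension.* In Section 6 we take the offsets from a grid.

**Theorem 2.** *For constant $d$, A-size can be solved in $O(\varepsilon^{-3d-2}n\log n)$ time.*

*(3) Arbitrary dimension.* In Section 7 we take them from low-dimensional subspaces.

**Theorem 3.** *For any $d$, A-size can be solved in $d\,(n/\varepsilon)^{O(\varepsilon^{-4})}$ time.*

*(4) Lower bounds.* Section 9 proves the following, for rational inputs in the bit model.

**Theorem 4.** *Assume the Exponential Time Hypothesis (ETH), and let $\phi$ be any computable function. Neither A-size nor A-error can be solved in time $\phi(d)\,(n/\varepsilon)^{o(d)}$, or in time $\phi(\varepsilon)\,(dn)^{o(\varepsilon^{-1/10})}$.*

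### 2.2 Corollaries

In Section 8 we derive two consequences.

**Corollary 5.** *A-error can be solved in $O(\varepsilon^{-3d-2}n\log n\log(n/\varepsilon))$ time for constant $d$, and in $d\,(n/\varepsilon)^{O(\varepsilon^{-4})}$ time for any $d$.*

- This improves the cubic-time 4-approximation [2, 6] to a factor $1+\varepsilon$, in near-linear time for constant $d$.
- It removes the factor 2 in size from the guarantee of [12], although our algorithm is not a streaming algorithm.

In $(k,\ell)$-center clustering we are given a set of curves. We seek $k$ centers with at most $\ell\ge2$ vertices each, minimising the largest Fréchet distance from an input curve to its nearest center.

**Corollary 6.** *For fixed $\varepsilon$, $(k,\ell)$-center clustering has a polynomial-time $(3+\varepsilon)$-approximation, even when $k$, $\ell$ and $d$ are part of the input.*

- This improves the factor 6 of Buchin et al. [6] for $d\ge3$.

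## 3 Sliding a link

Consider a link of error at most $E$, with segment $\overline{vw}$, whose range $[x,y]$ contains a vertex position. We fix the following notation.

- $a$ and $b$ are the first and last vertex positions in $[x,y]$, and $D=\|P(b)-P(a)\|+1$.
- $s=a-x$ and $t=y-b$ are the *overhangs*. When positive, they lie on edges that we call $e$ and $e'$.
- $g_a$ and $g_b$ are points of $\overline{vw}$, in this order, matched to $P(a)$ and $P(b)$.
- $u$ is the unit direction of $\overline{vw}$, chosen arbitrarily if $v=w$.

Matched points are within distance $E$, so

$$\|g_a-v-su_e\|,\quad \|g_b-g_a-(P(b)-P(a))\|,\quad \|w-g_b-tu_{e'}\|\ \le\ 2E. \tag{1}$$

To *slide* the link is to replace its overhangs by $s'\in[0,|e|]$ and $t'\in[0,|e'|]$ while keeping both offsets. We call the new segment $\overline{v'w'}$. When we slide a link repeatedly, we keep the same $a,b,e,e'$.

**Lemma 7.** *Choose $v^*$ on the ray $g_a-\mathbb R_{\ge0}u$ and $w^*$ on the ray $g_b+\mathbb R_{\ge0}u$. Define the displacement of the point $(1-\mu)v^*+\mu w^*$ as $(1-\mu)(v'-v^*)+\mu(w'-w^*)$, taking $\mu=0$ if $v^*=w^*$. If the displacements of $g_a$ and $g_b$ have norm at most $\gamma$, the new link has error at most $E+\gamma$.*

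*Proof.* The displaced points $g_a'$ and $g_b'$ lie on $\overline{v'w'}$ in this order. By (F1), $\overline{g_a'g_b'}$ is within distance $\gamma$ of $\overline{g_ag_b}$, and hence within $E+\gamma$ of $P[a,b]$. Each of the other two parts of $\overline{v'w'}$ corresponds to a straight part of $P$, with endpoints within distance $E+\gamma$. Apply (F1) and (F2). ∎

The *price* of sliding an end is the distance from its new endpoint to its ray in Lemma 7. An end that does not move has price zero. By Lemma 7, sliding both ends gives error at most $E$ plus the larger price.

**Lemma 8.** *The following hold, and so do their mirror images.*

1. *Sliding $t>0$ to $t'$ has price at most $\min\{|t'-t|,\ 2E|t'-t|/t\}$.*
2. *If $2E\le t'\le t$, the price is at most $t\|u_{e'}-u\|$.*
3. *If $s'=s$ and $t'\ge t>2E$, the new error is at most $E+2E(s+D+2E)/(t-2E)$.*
4. *Let $E=1$, $s\le t$ and $s\|u_e-u_{e'}\|\le\eta$. If $\sigma\le1$ and $\sigma s\ge D/\eta$, then sliding to $(\sigma s,\sigma t)$ gives error at most $1+33\eta$.*

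*Proof.* (1) The first bound holds because $w$ lies on its ray. For the second, put $\tau=t'/t-1\ge-1$. The point $w^*=w+\tau(w-g_b)$ lies on the ray, and $w'=w+\tau tu_{e'}$. By Equation (1), $\|w'-w^*\|\le2E|\tau|$.

(2) We have $\|w-g_b\|\ge t-2E\ge t-t'$. Hence $w^*=w-(t-t')u$ lies on the ray, and $\|w'-w^*\|=(t-t')\|u_{e'}-u\|$.

(3) Take $v^*=v$, and take $w^*$ as in part 1, where now $\tau\ge0$. We have $\|g_b-v\|\le s+D+2E$ and $\|w^*-v\|\ge(1+\tau)(t-2E)$. The parameters $\mu$ of $g_a$ and $g_b$ are at most the ratio of these two bounds. Their displacements have norm at most $2E\tau\mu$, so Lemma 7 applies.

(4) Put $v^*=v+(1-\sigma)su$ and $w^*=w-(1-\sigma)tu$. Both lie on their rays, by Equation (1) and $\sigma s\ge2$. Moreover,

$$v'-v^*=(1-\sigma)s(u_e-u),\qquad w'-w^*=-(1-\sigma)t(u_{e'}-u).$$

Both vectors have norm at most 4, by Equation (1) and (F4). At $\mu_0=s/(s+t)$ the displacement equals $(1-\sigma)\frac{st}{s+t}(u_e-u_{e'})$, which has norm at most $\eta$.

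Let $g\in\{g_a,g_b\}$ have distance $A$ from $v^*$ and distance $B$ from $w^*$. By Equation (1), both $|A-\sigma s|$ and $|B-\sigma t|$ are at most $D+3\le4D$. Also $A+B\ge\sigma s+\sigma t-4\ge\sigma s$. The parameter $\mu=A/(A+B)$ of $g$ therefore satisfies

$$|\mu-\mu_0|=\frac{|At-Bs|}{(A+B)(s+t)}\le\frac{4D}{\sigma s}\le4\eta.$$

So the displacement of $g$ has norm at most $\eta+8\cdot4\eta=33\eta$. ∎

## 4 The local 1-TADD

A curve can accumulate length without going anywhere. We therefore measure arc length along a coarse simplification.

**The spine.** We run the greedy algorithm of Agarwal et al. [2] with threshold 2. From the current vertex $p_i$, it finds by exponential and binary search an index $j>i$ with two properties. The subcurve from $p_i$ to $p_j$ is within distance 2 of its chord. Unless $j=n$, the subcurve from $p_i$ to $p_{j+1}$ is not. The algorithm continues from $p_j$ and takes $O(dn\log n)$ time in total.

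We call these subcurves *pieces*. Their chords form the *spine*. The *direction* of a piece is the unit direction of its chord, chosen arbitrarily if the chord is a point.

Match the vertices of each piece monotonically to its chord within distance 2, with ends going to ends, and interpolate linearly along edges. Let $\pi(x)$ be the arc length along the spine of the point matched to $P(x)$. For an edge $e$, let $\hat e$ be the length of the interval $\pi(e)$, and let $\hat u_e$ be the direction of its piece. The triangle inequality and (F4) give

$$\big|\hat e-|e|\big|\le4,\qquad\|u_e-\hat u_e\|\le8/|e|. \tag{2}$$

**Lemma 9.** *Consider a link as in Section 3, with $E=1$ and $x<y$. Its range overlaps at most three pieces in positive length, and $|\pi(b)-\pi(a)-D|\le21$. If $v\ne w$, one of these pieces has a direction $\hat u$ with $\|u-\hat u\|\le36/\|w-v\|$.*

*Proof.* A range that overlaps four pieces contains an entire piece together with the next edge. By (F3) that subcurve is within distance 2 of its chord, contrary to the construction.

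Cut the range at the piece boundaries. Each of the at most three parts is matched to a subsegment of $\overline{vw}$ and to a subsegment of a chord. Corresponding endpoints of these two subsegments are within distance 3, so as vectors they differ by at most 6. Some subsegment of $\overline{vw}$ has length at least $\|w-v\|/3$, and (F4) gives the bound on $\|u-\hat u\|$.

Cutting $[a,b]$ in the same way shows that $\pi(b)-\pi(a)$ and $\|g_b-g_a\|$ differ by at most 18. By Equation (1), $\|g_b-g_a\|$ and $D$ differ by at most 3. ∎

**Distributing the scales.** Let $\lambda_1\le\dots\le\lambda_n$ be the images of the vertex positions under $\pi$. A 1-TADD approximates their differences by $O(n)$ scales. Using all of these on every edge would give quadratically many positions. However, an edge will only need scales that are no larger than itself and are measured from its own endpoints.

**Definition 10.** A *local 1-TADD* assigns a set $T_e$ of positive reals to each edge $e=p_ip_{i+1}$, such that the following holds. Whenever $\lambda\in\{\lambda_i,\lambda_{i+1}\}$ and $0<|\lambda_j-\lambda|\le\hat e$, some $\tau\in T_e$ satisfies $\tau\le|\lambda_j-\lambda|\le2\tau$.

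**Lemma 11.** *A local 1-TADD of total size $O(n)$ can be computed in $O(n\log n)$ time.*

*Proof.* Compute a well-separated pair decomposition [8] of the distinct values $\lambda_i$, in $O(n\log n)$ time. It consists of $O(n)$ pairs of sets $\{A,B\}$, and any two distinct values are separated by some pair. We choose the separation so that both diameters are at most $\tau/2$, where $\tau$ is the distance between $A$ and $B$. All distances across the pair then lie in $[\tau,2\tau]$.

Among the edges with $\hat e>0$, give $\tau$ to the one whose interval $\pi(e)$ starts at $\max A$, and to the one whose interval ends at $\min A$. Do the same for $B$. Each pair serves at most four edges.

Let $\lambda\in A$ and $\lambda_j\in B$ be as in Definition 10. Then $\hat e\ge\tau>\operatorname{diam}A$, and no value lies in the interior of $\pi(e)$. So $\lambda=\max A$ if $\pi(e)$ starts at $\lambda$, and $\lambda=\min A$ if it ends there. In both cases $\tau\in T_e$. ∎

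**Definition 12.** The *scales* of an edge $e$ are:

- the numbers $1$ and $|e|$;
- the numbers in $T_e$;
- the numbers $1/\|u_e-\hat u\|$, where $\hat u\ne u_e$ is the direction of the piece of $e$ or of one of the two nearest pieces on either side.

A number $z$ is *covered* on $e$ if $\eta^5\le z/R\le\eta^{-5}$ for some scale $R$ of $e$.

The set $X$ contains all vertex positions. For each edge $e$, each scale $R$ of $e$, and each integer $i$ with $\eta^6\le(1+\eta)^i\le\eta^{-5}$, it also contains the positions on $e$ at distance $(1+\eta)^iR$ from an endpoint of $e$.

There are $O(n)$ scales in total, so $X$ has the size and construction time claimed in Theorem 1. A covered overhang $z$ can be decreased by at most $\eta z$ so that its end lands in $X$. Because $|e|$ is a scale, consecutive positions of $X$ on $e$ are at most $\eta|e|$ apart.

## 5 Discretising an optimal simplification

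We first treat each link separately, and then reconcile adjacent links.

**Lemma 13.** *Consider a link of error at most 1 whose range contains a vertex position. It can be slid so that both positions lie in $X$ and the error is at most $1+37\eta$. An end with overhang zero stays fixed, and every other end moves by at most $\eta$ times the length of its edge.*

*Proof.* Put $r=s+t+D$. Call an overhang *good* if it is zero, or if it can be decreased by at most $\eta$ times the length of its edge so that its end lands in $X$ at price at most $2\eta$. Otherwise call it *bad*. Covered overhangs are good by Lemma 8(1). If both overhangs are good, we are done.

**Properties of a bad overhang.** Let $z$ be a bad overhang, $f$ its edge, and $c\in\{a,b\}$ the vertex position from which it is measured. We use repeatedly that $z$ is not covered on $f$.

*(B1) We have $\eta^{-5}<z<\eta^5|f|$.* The upper bound holds because $|f|$ is a scale and $z\le|f|$. Because 1 is a scale, either $z>\eta^{-5}$ or $z<\eta^5$. In the second case we could slide $z$ to zero at price at most $z$, and $z$ would be good.

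*(B2) We have $z>\eta^2r$.* The scale 1 provides a position of $X$ with overhang in $[2,3]$. Sliding there moves the end by at most $z\le\eta|f|$, so the price must exceed $2\eta$. Lemma 8(2), Equation (1) and (F4) then give

$$2\eta<z\|u_f-u\|\le4.$$

Suppose that $z\le\eta^2r$. By Equation (1), $\|w-v\|\ge r-7\ge r/2$. Lemma 9 gives a piece, at most two pieces away from that of $f$, whose direction satisfies $z\|u-\hat u\|\le72\eta^2\le\eta$. Then $z\|u_f-\hat u\|\in[\eta,5]$. So $z$ is covered, a contradiction.

*(B3) No $j$ satisfies $|\lambda_j-\pi(c)|\in[\eta^4z,\eta^{-4}z]$.* By (B1) and Equation (2), such a distance would be at most $\eta|f|\le|f|-4\le\hat f$. Then $T_f$ would contain a number in $[\eta^4z/2,\eta^{-4}z]$, and $z$ would be covered.

*(B4) We have $\pi(b)-\pi(a)<\eta^4z$ and $D\le2\eta^4z$.* By Lemma 9 and (B2), $\pi(b)-\pi(a)\le D+21\le2r\le\eta^{-4}z$. The first claim now follows from (B3). The second follows from Lemma 9, since $\eta^4z>21$.

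**Moving the ends.** The remaining argument is symmetric in the two ends, so assume $s\le t$. Fix a bad overhang $z$, with $f$ and $c$ as above. Since $z\le t$, we have $t>\eta^{-5}$, $D\le2\eta^4t$ and $r\le3t$.

**Case 1: $s\le\eta^2r$.** By (B2), $s$ is good. Slide it into $X$, which gives error at most $1+2\eta\le2$. Then increase $t$ to the next position of $X$, which is at most $\eta|e'|$ away. By Lemma 8(3), this increases the error bound by at most

$$\frac{4(s+D+4)}{t-4}\le\frac{16\eta^2t}{t/2}\le\eta.$$

**Case 2: $s>\eta^2r$.** Now $s\le t\le s/\eta^2$. We show that both edges are long and almost parallel, so that we can shrink the link.

Let $f'$ be the edge of the other overhang. The $\pi$-distance from $c$ to the far endpoint of $f'$ is $\widehat{f'}+\pi(b)-\pi(a)$. It is at least $s-4\ge\eta^2z-4\ge\eta^4z$, so by (B3) it exceeds $\eta^{-4}z$. By (B4) and Equation (2), $|f'|\ge\eta^{-4}z/2$. Together with (B1), this gives

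$$|e|,\ |e'|\ \ge\ \eta^{-4}z/2\ \ge\ t/\eta. \tag{3}$$

Put $\theta=\|u_e-u_{e'}\|$. Equation (1) and (F4) give $s\theta\le8$. Equations (2) and (3) give $s\|u_{f'}-\hat u_{f'}\|\le16\eta^4\le\eta/2$. If $s\theta>\eta$, then $s\|u_f-\hat u_{f'}\|\in[\eta/2,9]$, and hence $z\|u_f-\hat u_{f'}\|\in[\eta/2,9/\eta^2]$. The pieces of $f$ and $f'$ are at most two apart, so $z$ would be covered. Thus $s\theta\le\eta$.

Since $D\le2\eta^4t\le\eta s$, we may apply Lemma 8(4) with $\sigma=D/(\eta s)$. The error becomes at most $1+33\eta$, and both overhangs lie in $[D/\eta,D/\eta^3]$. Both are now covered:

- If $D\le42$, they are covered by the scale 1.
- If $D>42$, Lemma 9 gives $\pi(b)-\pi(a)\in[D/2,3D/2]$. By (B4) and Equations (2) and (3), this value is at most $\hat e$ and at most $\widehat{e'}$. So both $T_e$ and $T_{e'}$ contain a number in $[D/4,3D/2]$.

Decrease both overhangs into $X$. By Lemma 8(1) with $E\le2$, the price is at most $4\eta$. Each end has moved by at most $t$ in total, which Equation (3) permits. ∎

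**Proof of Theorem 1.** Take a chain with $\kappa(1)$ links and error at most 1.

Suppose that the interior of an edge $e$ contains the positions of two or more pins. Use (F2) to cut the entering link at the start of $e$ and the leaving link at the end of $e$. Replace all pins inside $e$ by these two new pins. By (F1), the link between them has error at most 1, and the number of pins does not increase. We may therefore assume that the interior of each edge contains at most one pin. Then the range of every link contains a vertex position.

Apply Lemma 13 to each link separately. A pin at a vertex position stays fixed. A pin inside an edge $e$ receives two proposed positions in $X$, one from each of its links. Both lie on $e$, and they are at most $2\eta|e|$ apart.

The two original overhangs on $e$ sum to $|e|$. We adopt the proposal of a link with the smaller overhang. At its own proposal, the other link has overhang at least $(\frac12-\eta)|e|$. By Lemma 8(1) with $E\le2$, it can slide to the adopted position at price at most $8\eta/(\frac12-\eta)\le20\eta$.

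Every pin stays on its edge, so the positions remain ordered. Sliding preserves offsets, so these have norm at most 1. The error is at most $1+57\eta\le1+\varepsilon/2$. ∎

## 6 Near-linear time in constant dimension

Let $d$ be constant. Let $\mathcal N$ be a set of $O(\eta^{-d})$ points in the unit ball such that every point of the ball is within distance $\eta$ of $\mathcal N$.

We handle all links that cross one position at once. Such a link passes near a grid point around that position, as is also exploited in [12, 14, 19]. It remains to compare the directions of its two halves.

**Lemma 14.** *Take $m$ consecutive positions of $X$, each carrying $O(\eta^{-d})$ pins with offsets of norm at most 1, and let $z$ be one of these positions. Call the pins at positions up to $z$ sources, and the others targets. Suppose that each source has a value. In $O(\eta^{-3d}m)$ time we can select at most one source for each target, such that:*

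- *each selected link has error at most $1+6\eta$;*
- *if a source has a link of error at most 1 to a target, then a source of no larger value is selected for that target.*

*Proof.* We run the following procedure for each *gate* $g\in P(z)+\mathcal N$, and keep the best source for each target.

**Cells of directions.** Let $z=y_0<y_1<\dots$ be the given positions from $z$ onwards. Put

$$R_i=4+2\max_{j\le i}\|P(y_j)-g\|.$$

Let $h_i$ be the largest power of two with $\sqrt d\,h_iR_i\le\eta$. An *$i$-cell* is a half-open cube of the grid $h_i\mathbb Z^d$ whose closure meets the unit sphere. For $i\ge1$, each $i$-cell $C$ lies in a unique $(i-1)$-cell $C^-$. We write $c_C$ for the center of $C$.

Every vector in a cell has norm at least $\frac12$. Hence, for vectors $c,c'$ in the same $i$-cell and $\rho\ge0$,

$$\|g+\rho c-P(y_i)\|\le2\ \Longrightarrow\ \rho\le R_i\ \Longrightarrow\ \|\rho c-\rho c'\|\le\eta. \tag{4}$$

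Set $\rho_0(C)=0$ for every 0-cell. For an $i$-cell $C$ with $i\ge1$, set

$$\rho_i(C)=\min\{\rho\ge\rho_{i-1}(C^-):\ \|g+\rho c_C-P(y_i)\|\le1+2\eta\},$$

where the minimum of the empty set is $\infty$. The cell is *alive* if $\rho_i(C)$ is finite. A target with position $y_i$ and point $w$ *accepts* the $i$-cell $C$ if $\|g+\rho c_C-w\|\le2\eta$ for some $\rho\ge\rho_i(C)$.

We treat the sources in the same way, scanning backwards from $z$ and using $g-\rho c$ in place of $g+\rho c$. A source and a target are *compatible* if they accept cells of which one contains the other. We select for each target a compatible source of smallest value.

**Compatible pairs have small error.** Let $c$ be a vector in both accepted cells, and let the target have position $y_i$ and point $w$. For $j\le i$, let $C_j$ be the $j$-cell containing $c$.

By Equation (4), the points $g+\rho_j(C_j)c$ are within distance $1+3\eta$ of $P(y_j)$. They occur in order along the ray from $g$ in direction $c$. They are followed by a point $w^*$ within distance $3\eta$ of $w$, and so within $1+3\eta$ of $P(y_i)$. Since $P$ is straight between consecutive positions, $\overline{gw^*}$ is within distance $1+3\eta$ of $P[z,y_i]$.

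The source gives a similar segment on the opposite ray. Together they form one segment whose endpoints are within distance $3\eta$ of the two pins. By (F1) and (F2), the link has error at most $1+6\eta$.

**Links of small error are compatible.** Take a link of error at most 1 with unit direction $u$, ending in a target with position $y_i$ and point $w$. Let $g^*$ be a point of the link matched to $P(z)$, and let $g$ be a gate within distance $\eta$ of $g^*$. There are numbers $0=\rho_0^*\le\dots\le\rho_i^*\le\rho^*$ such that $g^*+\rho_j^*u$ is within distance 1 of $P(y_j)$, and $w=g^*+\rho^*u$.

Let $C_j$ be the $j$-cell containing $u$. By Equation (4), $\|g+\rho_j^*c_{C_j}-P(y_j)\|\le1+2\eta$. Induction gives $\rho_j(C_j)\le\rho_j^*$. Likewise $\|g+\rho^*c_{C_i}-w\|\le2\eta$, so the target accepts $C_i$. By symmetry the source also accepts a cell containing $u$. Two dyadic cubes that share a point are nested.

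**Running time.** Let $j\le i$ attain the maximum in $R_i$. For every alive $i$-cell $C$, the ray from $g$ in direction $c_C$ passes within distance 2 of $P(y_j)$. By (F4), all alive $i$-cells therefore lie in a ball of radius $O(1/R_i)=O(h_i/\eta)$ around the unit direction of $P(y_j)-g$. (If $R_i\le8$, use the ball of radius 2 around the origin.) Each step thus examines $O(\eta^{-d})$ cells. Updating them and testing acceptance takes $O(\eta^{-2d})$ time.

Merge the two monotone sequences of side lengths. For each side length $h$ that occurs, let $F_h$ be the set of grid cubes of side $h$ that contain an alive cell. In either scan, all alive cells of side at most $h$ lie inside the alive cells of the first step with $h_i\le h$. Hence $|F_h|=O(\eta^{-d})$.

The sets $F_h$ form a forest under containment. We build it from small $h$ to large $h$, in $O(\eta^{-2d})$ time per level. Store each source at the cells it accepts. One upward and one downward pass find, for each node, the best source stored at the node, an ancestor or a descendant. Each target then reads off its answer.

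This takes $O(\eta^{-2d}m)$ time per gate, and there are $O(\eta^{-d})$ gates. ∎

**Proof of Theorem 2.** Round the offsets of the chain in Theorem 1 to $\mathcal N$. This gives a chain over the pins $X\times\mathcal N$ with at most $\kappa(1)$ links and error at most $1+76\eta$. Scale the curve and all pins by $1/(1+76\eta)$, so that this chain has error at most 1.

Give value 0 to the pins at position 0, and value $\infty$ to all others. To *relax* a link is to lower the value of its second pin to one plus the value of its first pin, if that is an improvement. We process the sorted positions recursively:

1. At a single position, relax all links between its pins. These have error at most 1.
2. Otherwise, process the left half. Then apply Lemma 14 with $z$ the last position of that half, and relax the selected links. Finally, process the right half.

Every finite value counts the links of a partial chain of error at most $1+6\eta$. Every link between different positions is considered after the value of its first pin is final. By induction, the value of a pin is at most the number of links in any partial chain over these pins that ends there and has error at most 1.

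Trace back from the best pin at the last position and undo the scaling. The result has at most $\kappa(1)$ edges and error at most $(1+76\eta)(1+6\eta)\le1+\varepsilon$. The running time is $O(\eta^{-3d}|X|\log|X|)=O(\varepsilon^{-3d-2}n\log n)$. ∎

## 7 Arbitrary dimension

The size of $X$ does not depend on $d$, so it remains to replace the grid of offsets. For a short window of the chain we adapt the core-set argument of Bădoiu, Har-Peled and Indyk [4]. Cutting the chain into windows, as in the shifting technique [17], would cost extra links. We instead average the offsets over all shifts.

**Lemma 15.** *There is a chain with positions in $X$, at most $\kappa(1)$ links and error at most $1+\varepsilon/2+3\eta$, in which each offset has norm at most 1 and lies in the linear span of $O(\eta^{-4})$ vertices of $P$.*

*Proof.* Let $(x_j,o_j)$ be the pins of the chain in Theorem 1, and put $E=1+\varepsilon/2$. Fix a matching for each link. A vertex $p$ matched to parameter $\mu\in[0,1]$ on the link from pin $j$ to pin $j+1$ gives a *constraint*

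$$\|r-(1-\mu)o_j-\mu o_{j+1}\|\le E,\qquad\text{where } r=p-(1-\mu)P(x_j)-\mu P(x_{j+1}).$$

The vector $r$ lies in the span of at most five vertices, and $\|r\|\le E+1$. By (F1) and (F2), it suffices to find new offsets in the unit ball that satisfy all constraints with $E+3\eta$ in place of $E$.

**One window.** Put $W=\lceil1/\eta\rceil$. For each integer $i$, the pins with index in $[i,i+W-1]$ form a *window*. Write $o^V$ for the orthogonal projection of a vector $o$ onto a subspace $V$.

For a fixed window, start with $V=\{0\}$. Consider a constraint with both pins in the window, and put $m=(1-\mu)o_j+\mu o_{j+1}$. If $\|r-m^V\|>E+\eta$, replace $V$ by $V'=V+\mathbb Rr$. Repeat while such a constraint exists.

Since $r\in V'$, we have $\|r-m^{V'}\|\le\|r-m\|\le E$. Hence $\|m^{V'}-m^V\|>\eta$, so the projection of $o_j$ or of $o_{j+1}$ moves by more than $\eta$. By Pythagoras, the sum of the squared norms of the projected offsets in the window grows by more than $\eta^2$. This sum is at most $W$, so the process ends with $\dim V\le W/\eta^2$.

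**Averaging.** Pin $j$ lies in exactly $W$ windows. Let $\tilde o_j$ be the average of its $W$ projected offsets. It has norm at most 1 and lies in the span of at most $5W^2/\eta^2$ vertices.

Pins $j$ and $j+1$ share $W-1$ windows. Pair up the two remaining windows. For any constraint between these pins, $r-(1-\mu)\tilde o_j-\mu\tilde o_{j+1}$ is then an average of $W$ vectors. Of these, $W-1$ have norm at most $E+\eta$, and the last has norm at most $\|r\|+1\le E+2$. The average has norm at most $E+\eta+2/W\le E+3\eta$. ∎

**Proof of Theorem 3.** For every set of at most $5W^2/\eta^2$ vertices, take a grid in the unit ball of its span that approximates this ball within $\eta$. This gives $(n/\eta)^{O(\eta^{-4})}$ offsets. Combine them with all positions in $X$.

Test every link between these pins for error at most $1+\varepsilon$, in $O(dn)$ time per link. Then find a chain with the fewest links by breadth-first search. The chain of Lemma 15, rounded to these offsets, has error at most $1+\varepsilon/2+4\eta\le1+\varepsilon$. So the search returns at most $\kappa(1)$ links. ∎

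## 8 Minimising the error

We obtain candidates for $\delta_k$ by removing vertices greedily, in the spirit of Abam et al. [1]. We may assume $k<n-1$.

Let $P_0=P$. Obtain $P_j$ from $P_{j-1}$ by deleting an interior vertex whose distance $h_j$ to the segment between its neighbours is smallest. Put $H_j=h_1+\dots+h_j$ and $J=n-1-k$. A heap yields these values in $O(dn+n\log n)$ time. By (F1), (F2) and the triangle inequality, $d_F(P,P_j)\le H_j$. In particular $\delta_k\le H_J$.

**Lemma 16.** *If $H_J>0$, then some $j\le J$ satisfies $0<\delta_k\le H_j\le9\delta_k$.*

*Proof.* Let $j$ be the first index with $H_j>0$ and $H_j\ge\delta_k$. Then $H_{j-1}\le\delta_k$, so $P_{j-1}$ is within distance $2\delta_k$ of a curve $Q$ with $k-1$ interior vertices.

The curve $P_{j-1}$ has at least $k$ interior vertices. Around each, take the subcurve between the midpoints of its two edges. These subcurves have disjoint parameter interiors, so one of them is matched into a single edge of $Q$. By (F3), its middle vertex is within distance $4\delta_k$ of its chord. Scaling by a factor 2 around that vertex gives $h_j\le8\delta_k$. Thus $H_j\le9\delta_k$. ∎

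**Proof of Corollary 5.** If $H_J=0$, return $P_J$. Otherwise, sort the $O(n/\varepsilon)$ positive numbers $H_j(1+\varepsilon/3)^{-i}$, for $j\le J$ and integers $0\le i\le\log_{1+\varepsilon/3}9$. By Lemma 16, one of them lies in $[\delta_k,(1+\varepsilon/3)\delta_k]$.

Say that a candidate $\delta$ *succeeds* if A-size$(\delta,\varepsilon/3)$ returns at most $k$ edges. Every candidate $\delta\ge\delta_k$ succeeds. With $O(\log(n/\varepsilon))$ calls, binary search finds a successful candidate that is first in the list or whose predecessor fails. This candidate is at most $(1+\varepsilon/3)\delta_k$, so its curve has error at most $(1+\varepsilon/3)^2\delta_k\le(1+\varepsilon)\delta_k$. ∎

**Proof of Corollary 6.** We use the greedy scheme of [6]. In each of $k$ rounds, pick an input curve farthest from the current centers. Add its $\ell$-vertex simplification from Corollary 5 as a center. Let $\rho$ be the final radius and $\rho^*$ the optimal radius.

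Among the $k$ picked curves and a curve attaining $\rho$, two share an optimal center. They are within distance $2\rho^*$ of each other. The earlier one is within distance $(1+\varepsilon)\rho^*$ of its simplification, while the later one is at distance at least $\rho$ from that simplification. Hence $\rho\le(3+\varepsilon)\rho^*$. ∎

## 9 Lower bounds

In Multicoloured Clique we are given a graph whose vertex set $V$ is split into $K\ge3$ classes. We ask for a clique with one vertex in each class. Under ETH, this cannot be decided in $\phi(K)|V|^{o(K)}$ time for any computable $\phi$ [9, 13]. We may assume that every pair of classes is joined by an edge.

**From cliques to vectors.** Give each $x\in V$ a rational unit vector $b_x\in\mathbb R^{d'}$. We require that vectors from different classes are orthogonal. We also require that distinct vertices of one class have inner product at most $1-\beta$, for some $\beta\in(0,1]$. A graph edge $xy$ gets the vector $v_{xy}=(b_x+b_y)/10$, which has squared norm $\frac1{50}$.

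Put $N=\binom K2$. Select one edge for each pair of classes, and let $\bar v$ be the mean of the $N$ selected vectors. Each class contributes $K-1$ endpoints.

If the selected edges form a $K$-clique, then $\bar v=\frac1{5K}\sum_xb_x$, summed over that clique. So every selected vector $v$ satisfies

$$\|v-\bar v\|^2=\tfrac1{50}-\tfrac1{25K}. \tag{5}$$

Otherwise, in some class at least $2(K-2)$ ordered pairs of endpoints are distinct, and

$$\|\bar v\|^2\le\frac{K(K-1)^2-2(K-2)\beta}{100N^2}=\frac1{25K}-\Omega\!\left(\frac{\beta}{K^3}\right). \tag{6}$$

**Lemma 17.** *Let $M=\lceil CK^{10}/\beta^2\rceil$ for a sufficiently large constant $C$. Put $\varepsilon=1/M$, $k=MN+1$ and $\Delta=(2+\frac1{50}-\frac1{25K})^{1/2}$. In time polynomial in $M$ and the input size, we can construct a curve $P$ in $\mathbb R^{d'+3}$ with the following property. If there is a multicoloured clique, then $\delta_k\le\Delta$. Otherwise $\delta_k>(1+\varepsilon)\Delta$.*

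*Proof.* The curve runs repeatedly around a large square. Each corner selects a graph edge, and each side forces the offsets at its two corners to be nearly opposite.

**Construction.** Split $\mathbb R^{d'+3}$ orthogonally into a plane, a line with unit vector $\nu$, and the *data space* $\mathbb R^{d'}$. Let $c_0,\dots,c_k$ run counterclockwise through the corners of an axis-parallel square of side $M$ in the plane. Assign the $N$ pairs of classes cyclically to the indices $j=1,\dots,MN$.

Let $\alpha_j$ and $\alpha_j'$ be the unit vectors from $c_j$ towards $c_{j-1}$ and $c_{j+1}$. For $v$ in the data space, write

$$[t,t',v]_j=c_j+t\alpha_j+t'\alpha_j'+(-1)^jv.$$

- The *corner gadget* $G_j$ starts at $[20,0,0]_j$ and ends at $[0,20,0]_j$. In between, for each vector $v$ of an edge joining the two classes assigned to $j$, it visits $[\frac43,\frac43,v]_j$, then the *tip* $[1,1,v]_j$, then $[\frac43,\frac43,v]_j$ again.
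- The *side gadget* $S_j$ consists of the two vertices $m_j+\Delta'\nu$ and $m_j-\Delta'\nu$. Here $m_j$ is the midpoint of $\overline{c_{j-1}c_j}$, and $\Delta'$ is $\Delta$ rounded down to a multiple of $\varepsilon$.

The curve is $P=(c_0,S_1,G_1,S_2,\dots,G_{k-1},S_k,c_k)$.

**Suppose that there is a clique.** Select its edges, and let $Q$ have vertices $q_j=c_j+(-1)^j\bar v$ for $0\le j\le k$. Match $c_0$ and $c_k$ to $q_0$ and $q_k$. Match both vertices of $S_j$ to $m_j$, which is the midpoint of $\overline{q_{j-1}q_j}$.

In $G_j$, match the selected tip to $q_j$. By Equation (5) their distance is $\Delta$. Match the first and last vertices of $G_j$ to the points of $Q$ with the same planar coordinates on the incoming and outgoing edge. Match all other vertices before the selected tip to the point of the incoming edge with planar coordinates $c_j+\alpha_j$. Match those after it to the point of the outgoing edge with planar coordinates $c_j+\alpha_j'$. All of these squared distances are at most $\frac{17}9+\frac4{50}<2$.

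The assignment is monotone and uses every vertex of $Q$. By (F1) and (F2), $d_F(P,Q)\le\Delta$.

**Suppose that $\delta_k\le(1+\varepsilon)\Delta$.** Let $Q=(q_0,\dots,q_k)$ attain this distance, which is less than $\frac32$. All constants hidden below are absolute.

Each tip is more than 3 away from the chord of its gadget. By (F3), no $G_j$ is matched into a single edge of $Q$. There are $k-1$ corner gadgets and $k-1$ interior vertices. So $q_j$ is matched to a point of $G_j$, and $S_j$ is matched into $\overline{q_{j-1}q_j}$.

Put $o_j=q_j-c_j$, so that $\|o_j\|\le22$. For $1\le j\le MN$, let $\xi_j=\langle o_j,\alpha_j\rangle$ and $\xi_j'=\langle o_j,\alpha_j'\rangle$, and let $y_j$ be $(-1)^j$ times the data component of $o_j$.

*Sides.* Consider a point $(1-\mu)q_j+\mu q_{j+1}$ matched to a vertex of $S_{j+1}$. Comparing coordinates along the side gives $|\mu-\frac12|M\le24$, so $|\mu-\frac12|=O(\varepsilon)$. Let $z$ be the component of $(o_j+o_{j+1})/2$ orthogonal to the side. Then $\|z\pm\Delta'\nu\|\le\Delta'+O(\varepsilon)$ for both signs, and the parallelogram law gives $\|z\|^2=O(\varepsilon)$.

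The inward normal of this side is $\alpha_j=\alpha'_{j+1}$. Therefore, for $1\le j<MN$,

$$|\xi_j+\xi'_{j+1}|=O(\sqrt\varepsilon),\qquad\|y_j-y_{j+1}\|=O(\sqrt\varepsilon). \tag{7}$$

*Corners.* Let $[t,t',v]_j$ be a point of $G_j$ matched to $q_j$. Applying $x^2\ge2x-1$ to both planar coordinates gives

$$(1+\varepsilon)^2\Delta^2\ \ge\ 2(t+t')-2-2(\xi_j+\xi_j')+\|y_j-v\|^2.$$

If the point lies on an edge of $P$ incident to a tip, then $t+t'\ge2$ and $v$ is the vector of a graph edge. We put $v_j=v$.

Otherwise $t+t'\ge\frac83$ and $\|v\|\le\sqrt2/10$. We let $v_j$ be any edge vector of $G_j$. Since $\|y_j-v\|\le\frac32$ and $\|v-v_j\|\le\sqrt2/5$, we have $\|y_j-v_j\|^2\le\|y_j-v\|^2+1$. In both cases,

$$\|y_j-v_j\|^2\le\Delta^2-2+2(\xi_j+\xi_j')+O(\varepsilon). \tag{8}$$

*Summing up.* By Equation (7), the terms $\xi_j$ and $\xi'_{j+1}$ cancel in pairs up to $O(\sqrt\varepsilon)$, and only two bounded terms are left over. So the average of $\xi_j+\xi_j'$ over $j=1,\dots,MN$ is $O(\sqrt\varepsilon)$.

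Split the indices into $M$ blocks of $N$ consecutive corners. By Equation (8), in some block the average of $\|y_j-v_j\|^2$ is at most $\Delta^2-2+O(\sqrt\varepsilon)$. This block selects one edge for each pair of classes. Let $\bar v$ be the mean of its vectors $v_j$, and let $y$ be its first vector $y_j$.

By Equation (7), every $y_j$ in the block is within distance $O(N\sqrt\varepsilon)$ of $y$. All these vectors have bounded norm, and the mean minimises the sum of squared distances. Hence

$$\frac1{50}-\|\bar v\|^2\ \le\ \frac1N\sum_j\|y-v_j\|^2\ \le\ \frac1{50}-\frac1{25K}+O(K^2\sqrt\varepsilon).$$

We have $K^2\sqrt\varepsilon\le\beta/(\sqrt C\,K^3)$. For large $C$ this rules out Equation (6), so the selected edges form a clique. ∎

**Proof of Theorem 4.** Either problem distinguishes the two cases of Lemma 17. For A-error, test whether the output is within distance $(1+\varepsilon)\Delta$ of $P$, which takes polynomial time [3]. For A-size, use accuracy $\varepsilon/3$ and a rational threshold in $[\Delta,(1+\varepsilon/3)\Delta]$, and test whether the output has at most $k$ edges. It remains to choose the vectors $b_x$.

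For the first bound, give each class its own coordinate plane, as Cabello et al. [7] do for clustering. Map the $i$-th vertex of a class to $\big(\frac{1-\tau^2}{1+\tau^2},\frac{2\tau}{1+\tau^2}\big)$, where $\tau=i/|V|$. Distinct vectors in a plane make an angle between $1/|V|$ and $\pi/2$, so we may take $\beta=1/(4|V|^2)$. Then $d=2K+3$, and both $n$ and $1/\varepsilon$ are polynomial in $|V|$. A running time of $\phi(d)(n/\varepsilon)^{o(d)}$ would contradict ETH.

For the second bound, let the $b_x$ be distinct standard basis vectors, so that $\beta=1$. Then $n$ and $d$ are polynomial in $|V|$. Moreover, $\varepsilon$ depends only on $K$, and $\varepsilon^{-1/10}=\Theta(K)$. A running time of $\phi(\varepsilon)(dn)^{o(\varepsilon^{-1/10})}$ would again contradict ETH. ∎
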